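\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{secondthm}{Second Theorem}
\newtheorem*{florence}{Theorem (Florence \cite{Fl})}
\newtheorem*{hoffmann}{Theorem (Hoffmann \cite[\S1]{Ho})}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Spec}{Spec}

\title{On the rationality of $SU(r,\xi)$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

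\begin{document}
\maketitle

\section*{Introduction}

Let $C$ be a smooth projective geometrically connected curve of genus $g\ge 2$ over a field $k$. The field may be finite or imperfect, and $C$ need not have a rational point. For $\xi\in\Pic^d_{C/k}(k)$ and $r\ge 2$ prime to $d$, let $SU=SU(r,\xi)$ be the moduli space of stable bundles of rank $r$ and determinant $\xi$. We prove that $SU$ is stably rational over $k$ as soon as it has a $k$-point. In rank two it is then rational, with no further hypothesis. In higher rank it is rational for almost all slopes, and for all slopes if the index of $C$ is at most four.

Over $\mathbb C$ the problem goes back to Tyurin \cite{Ty} and Newstead \cite{Ne}. Ballico \cite{Ba} proved stable rationality, and Boden and Yokogawa \cite{BY} bounded its level. Butler \cite{Bu} obtained rationality in every genus when, for instance, $d$ divides $r\pm1$. King and Schofield \cite{KS} then settled all coprime pairs over an algebraically closed field. The strongest general result known to us is due to Hoffmann \cite{Ho}: $SU$ is rational provided that $k$ is infinite and $C(k)\neq\emptyset$. For curves without points, Majumder and Sebastian \cite{MS} treat $k=\mathbb R$; our proof in that case is independent of theirs. Ji and Suzuki \cite{JS} study the related Fano schemes of intersections of two quadrics. The question is not one of formal descent. An intersection of two quadrics in $\PP^5$ is a form of $SU(2,\xi)$ in genus two, and it is irrational unless it contains a line over $k$ \cite{BW}.

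Two invariants enter our statement. The \emph{index} $m$ of $C$ is the least positive degree of a line bundle on $C$; it divides $2g-2$. The class $\ob(\xi)\in\Br(k)$ is the obstruction to representing $\xi$ by a line bundle on $C$. We write $SU(r,L)$ when $\xi$ is the class of a line bundle $L$.

\begin{mainthm}
Let $k$ be any field, let $r\ge2$, and suppose $(r,d)=1$.
\begin{enumerate}
\item[A)] The following are equivalent, and they always hold if $r$ is odd:
\begin{enumerate}
\item[(i)] $SU(r,\xi)$ has a $k$-point;
\item[(ii)] the order of $\ob(\xi)$ is prime to $r$;
\item[(iii)] $SU(r,\xi)\cong SU(r,L)$ for a line bundle $L$ on $C$ of degree prime to $r$;
\item[(iv)] $SU(r,\xi)\times\PP^{\ell}$ is $k$-rational for some $\ell<r(g-1)$;
\item[(v)] $SU(r,\xi)$ is stably $k$-rational.
\end{enumerate}
\item[B)] Let $L$ be a line bundle of degree $d$ on $C$, and put $\nu=d/r-(g-1)$. Then $SU(r,L)$ is $k$-rational if $|\nu-e|<2$ for some multiple $e$ of $m$. It is also $k$-rational if the continued fraction of $\nu$ has a convergent $e/q\ne\nu$ with $m\mid e$.
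\item[C)] If $r=2$, or if $m\le4$, then $SU(r,\xi)$ is $k$-rational if and only if it has a $k$-point.
\end{enumerate}
\end{mainthm}

In particular $SU(r,L)$ is rational for all coprime $(r,d)$ over every finite field, and over every field when $g\le3$. For a fixed curve, the slopes covered by B) are those in an open subset of $\mathbb R$ of full measure (Remark~\ref{rem:measure}). There is also a consequence over $\mathbb C$: finite groups of automorphisms of $(C,L)$ act stably linearizably on $SU(r,L)$ (Corollary~\ref{cor:equiv}).

The proof rests on a result which needs no coprimality.

\begin{secondthm}
Let $k$ be any field, let $r\ge2$, and let $L$ be a line bundle on $C$ of degree $d>r(g-1)$. The variety of pairs $(E,[s])$, with $E\in SU(r,L)$ stable, $H^1(E)=0$ and $[s]\in\PP(H^0(E))$, is $k$-rational.
\end{secondthm}

Here is an outline of the argument. Newstead divides a general bundle by its sections. This makes $SU$ birational to a Grassmannian bundle over a moduli space of smaller rank, which need not carry a Poincar\'e bundle. Butler changes the subbundle so that it does. He then follows Ballico, Boden and Yokogawa in using the dimension of the fibres to absorb the level of stable rationality. King and Schofield allow the Grassmannian bundle to be twisted and keep track of its Brauer class. Their induction uses a general auxiliary bundle at each step and a Hecke correspondence at a point of $C$. These are the sources of Hoffmann's two hypotheses.

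We combine the two methods. The Second Theorem is proved by removing one section at a time. It shows that the twisted projective bundles over a moduli space of rank $r_1$ are rational once their fibre dimension reaches $r_1m-1$. Any reduction from rank $r$ to a smaller rank $r_1$ has fibres of larger dimension than this. A theorem of Florence \cite{Fl} converts its twisted Grassmannian into a twisted projective space. So a \emph{single} reduction proves rationality, and part B) records when we can find one.

On a curve of large index there may be no such reduction, because the Euler characteristics of bundles defined over $k$ are too divisible. In rank two we use the determinant instead. A linear form on $H^0(L)$ gives an alternating form on the odd-dimensional space $H^0(E)$, and its radical singles out a section of $E$.

We do not obtain C) for every $r\ge3$ and $m\ge5$; what remains is described in \S4. We also make no claim about the rationality of $SU$ itself when $(r,d)>1$.

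\section*{\S1 Preliminaries}

$K$ is the canonical bundle of $C$. The sign $\sim$ denotes birational equivalence. A variety is \emph{rational} if its function field is purely transcendental over $k$. Stable means geometrically stable. Projective spaces and Grassmannians parametrize subspaces.

For rank $r$ and degree $d$ we put $\chi=d-r(g-1)$, so that $\nu=\chi/r$. Tensoring by a line bundle of degree $m$ adds $rm$ to $\chi$, and $E\mapsto E^*\otimes K$ changes the sign of $\chi$. Both operations give isomorphisms of moduli spaces over $k$.

If $k$ is finite then $m=1$, by the theorem of F.~K.~Schmidt.

$\cM(r,\xi)$ is the fibre over $\xi$ of the determinant map from the stack of rank $r$ bundles to the Picard scheme. It is smooth and geometrically irreducible. Its stable locus is dense, and is a $\Gm$-gerbe over the smooth variety $SU(r,\xi)$ of dimension $(r^2-1)(g-1)$. This variety is projective when $(r,d)=1$. We allow $r=1$, in which case $SU(1,\xi)=\Spec k$. The class of the gerbe $\cM(1,\xi)$ is $\ob(\xi)$, and $\ob$ is a homomorphism with kernel $\Pic(C)$. See \cite[\S\S1--3]{Ho} for these stacks and for the notion of weight, which comes from \cite{KS}. To show that an open substack is nonempty it suffices to find a point over $\bar k$.

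A vector bundle on a $\Gm$-gerbe has \emph{weight} $n$ if a scalar $t$ acts on it by $t^n$. Bundles of weight $0$ descend to the coarse space. If the gerbe has class $\alpha$ and carries a line bundle of weight $n$, then $n\alpha=0$.

Now fix a line bundle $L$ on $C$, and restrict $\cM(r,L)$ to the generic point of $SU(r,L)$. We get a gerbe over the function field, with Brauer class $\alpha$. Let $h$ be the index of $\alpha$. For $\epsilon=\pm1$, the bundles of weight $\epsilon$ correspond to modules over a central division algebra of degree $h$. So each is a direct sum of copies of one simple bundle $S_\epsilon$, of rank $h$. For example, if $F$ is a fixed bundle on $C$, then $\Hom(F,E)$ has weight $1$, while $\Hom(E,F)$ and $\Ext^1(E,F)$ have weight $-1$.

The line $\Hom(L,\det E)$ has weight $r$, and the determinant of the cohomology of $E$ has weight $\chi$. Hence $(r,d)$ kills $\alpha$. The order and the index of a Brauer class have the same prime factors \cite[\S4.5]{GS}, so
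\begin{equation}\label{eq:primes}
\text{every prime dividing $h$ divides $(r,d)$.}
\end{equation}

For $W$ of weight $\epsilon$ and rank $w$, let $\Gr(c,W)$ be the coarse space of the Grassmannian bundle of $W$. It is the $c$-th generalized Severi--Brauer variety of $\operatorname{End}(W)$ over $k(SU(r,L))$. We put $\PP(W)=\Gr(1,W)$. If $W=W_0\oplus W'$ and $c\le\operatorname{rank}W_0$, then
\begin{equation}\label{eq:graph}
\Gr(c,W)\sim\Gr(c,W_0)\times\AAA^{c\operatorname{rank}W'}.
\end{equation}
Indeed, the subspaces which project injectively to $W_0$ form the total space of $\Hom(T,W')$, where $T$ is the tautological bundle of $\Gr(c,W_0)$. This bundle has weight $0$, so it descends.

We quote two theorems.

\begin{florence}
Let $A$ be a central simple algebra of degree $w$ over an infinite field, and let $0<c<w$. The generalized Severi--Brauer variety $SB(c,A)$ is birational to the product of $SB(\gcd(c,w),A)$ with an affine space.
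\end{florence}

The second is a fixed determinant form of Hirschowitz's theorem, which we state after dualizing. It is needed only for the last assertion of part B).

\begin{hoffmann}
Over $\bar k$, let $s>q\ge1$, and let $A,B$ be line bundles with $\deg B/s-\deg A/q>g-1$. There is a bundle $E$ of rank $s$ and determinant $B$, with a subbundle $F$ of rank $q$ and determinant $A$, such that $\Ext^1(F,E)=0$.
\end{hoffmann}

\begin{lemma}\label{lem:gr}
Let $W$ have weight $\epsilon$ and rank $w$. If $1\le c\le w$ and $(c,h)=1$, then $\Gr(c,W)\sim\PP(S_\epsilon)\times\AAA^n$ over $k(SU(r,L))$, where $h-1+n=c(w-c)$.
\end{lemma}

\begin{proof}
If $h=1$ we have an ordinary Grassmannian. Suppose $h\ge2$. Then the base field is infinite by Wedderburn's theorem, and $c<w$ because $h\mid w$. By Florence's theorem we may replace $c$ by $j=(c,w)$. If $j=1$ we conclude by \eqref{eq:graph}.

If $j\ge2$, then $jh$ divides $w$, since $(j,h)=1$. So $W_0=S_\epsilon^{\oplus(j-1)}$ is a summand of $W$. Its rank $(j-1)h$ is prime to $j$ and larger than $j$. Up to factors of affine space, \eqref{eq:graph} replaces $\Gr(j,W)$ by $\Gr(j,W_0)$. Florence's theorem replaces this by $\PP(W_0)$, and \eqref{eq:graph} replaces that by $\PP(S_\epsilon)$. Comparing dimensions gives $n$.
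\end{proof}

\section*{\S2 Some Propositions}

Throughout this section $L$ is a line bundle on $C$ of degree $d$. We begin with Newstead's construction, in the form given to it in \cite{KS}.

\begin{proposition}\label{prop:sub}
Let $F$ be a bundle of rank $q$ on $C$, and let $c\ge1$ with $r_1=r-cq\ge1$. Suppose that over $\bar k$ some $E\in\cM(r,L)$ satisfies $\Ext^1(F,E)=0$ and contains $F^{\oplus c}$ as a subbundle. Put $L_1=L\otimes(\det F)^{-c}$. Then
\[
\Gr(c,\Hom(F,E))\sim\Gr(c,\Ext^1(E_1,F))
\]
over $k$, where $E$ is the generic point of $SU(r,L)$ and $E_1$ that of $SU(r_1,L_1)$.
\end{proposition}

\begin{proof}
Consider pairs $(E,U)$ with $\Ext^1(F,E)=0$ and $U\subset\Hom(F,E)$ of dimension $c$. They form a Grassmannian bundle over an open substack of $\cM(r,L)$, hence an integral stack. The condition that $U\otimes F\to E$ be a subbundle is open and holds somewhere, and so does the stability of $E$. Let $\mathcal A$ be the nonempty open substack on which both hold. A point of $\mathcal A$ gives a sequence
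\begin{equation}\label{eq:sub}
0\to U\otimes F\to E\to E_1\to0
\end{equation}
with $E_1\in\cM(r_1,L_1)$.

We have $\Hom(E_1,F)=0$. Otherwise $E\to E_1\to F\to E$ would be a nonzero nilpotent endomorphism of the stable bundle $E$. The extension class $U^*\to\Ext^1(E_1,F)$ is injective, since otherwise $F$ would be a direct summand of $E$.

Let $\mathcal B$ be the stack of pairs $(E_1,U^*)$ with $\Hom(E_1,F)=0$ and $U^*\subset\Ext^1(E_1,F)$ of dimension $c$. It is a Grassmannian bundle over an open substack of $\cM(r_1,L_1)$. As $\Hom(E_1,F)=0$, an object of $\mathcal B$ over any base determines an extension \eqref{eq:sub} up to unique isomorphism. So $\mathcal A$ is isomorphic to the open substack of $\mathcal B$ on which $E$ is stable and $\Ext^1(F,E)=0$. Since $\mathcal B$ is integral, we may shrink $\mathcal A$ so that $E_1$ is stable too. Passing to coarse spaces gives the result.
\end{proof}

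The hypothesis always holds for the trivial bundle.

\begin{proposition}\label{prop:sections}
If $1\le c\le\chi$ and $c<r$, then over $\bar k$ some $E\in\cM(r,L)$ satisfies $H^1(E)=0$ and contains $\cO^{\oplus c}$ as a subbundle.
\end{proposition}

\begin{proof}
Let $N$ be a line bundle of degree $g-1$ with no cohomology, and put $A=L\otimes N^{-(r-c-1)}$. Then $\deg A=\chi+(c+1)(g-1)\ge2g-1$. So $H^1(A)=0$ and $h^0(A)=\chi+c(g-1)\ge cg$.

Choose general effective divisors $D_1,\dots,D_c$ of degree $g$. They are reduced and disjoint. The map $H^0(A)\to\bigoplus_i H^0(A|_{D_i})$ is onto, and each map $H^0(K)\to H^0(K|_{D_i})$ is bijective. Trivialize $K\otimes A$ at the points of these divisors, and let
\[
\eta_i\in H^0(K\otimes A)^*=\Ext^1(A,\cO)
\]
be the sum of the evaluations at the points of $D_i$. The $\eta_i$ define an extension $0\to\cO^{\oplus c}\to E_0\to A\to0$. Its coboundary is the composite
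\[
H^0(A)\to\bigoplus_iH^0(A|_{D_i})\cong\bigoplus_iH^0(K|_{D_i})^*\cong H^1(\cO)^{\oplus c},
\]
which is onto. Hence $H^1(E_0)=0$, and we take $E=E_0\oplus N^{\oplus(r-c-1)}$.
\end{proof}

When $\chi>r$ we use the kernel of the evaluation map. The vanishing needed for this is Butler's Conjecture 2 in the case of one line bundle, which he proves over $\mathbb C$ \cite[Proposition 4]{Bu}. We give a construction which works for every determinant and in every characteristic.

\begin{proposition}\label{prop:kernel}
Suppose $r<\chi<2r$, and put $r_1=\chi-r$. Then $SU(r,L)\sim\Gr(\chi,\Hom(E_1,\cO))$, where $E_1$ is the generic point of $SU(r_1,L^{-1})$.
\end{proposition}

\begin{proof}
Call an exact sequence of bundles
\begin{equation}\label{eq:ker}
0\to E_1\to U\otimes\cO\to E\to0
\end{equation}
\emph{good} if $H^1(E)=H^1(E_1^*)=0$, the map $U\to H^0(E)$ is bijective, and the map $U^*\to H^0(E_1^*)$ is injective.

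A good sequence is determined by $E$, and the good sequences with $E\in\cM(r,L)$ form an open substack of $\cM(r,L)$. A good sequence is also determined by $E_1$ and the subspace $U^*\subset H^0(E_1^*)$. In this way the same stack is open in the bundle of Grassmannians $\Gr(\chi,H^0(E_1^*))$ over the locus $H^1(E_1^*)=0$ in $\cM(r_1,L^{-1})$. Both ambient stacks are integral. So it suffices to find one good sequence over $\bar k$ with $E\in\cM(r,L)$.

A general line bundle $B$ of degree $g+1$ is nonspecial and base point free. It gives a good sequence $0\to B^{-1}\to\cO^{\oplus2}\to B\to0$. Direct sums of good sequences are good. We take $r_1-1$ copies of this one. It remains to find a good sequence with $E_1=A^{-1}$ and $\dim U=n+1$, where $n=r-r_1+1\ge2$ and $A$ is a prescribed line bundle of degree $ng+1$. Such an $A$ is nonspecial.

Choose general effective divisors $D_2,\dots,D_n$ of degree $g$. Let $D$ be their sum, and let $\sigma$ be the section of $\cO(D)$ defining it. As $\deg D\ge g$, the bundle $B'=A(-D)$ is general of degree $g+1$. In particular $H^0(A)\to H^0(A|_D)$ is onto. Choose $t_i\in H^0(A)$ vanishing on $D-D_i$ and at no point of $D_i$. Let $T\subset H^0(A)$ be the span of $\sigma H^0(B')$ and $t_2,\dots,t_n$. It has dimension $n+1$ and no base points.

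We claim that the multiplication map
\[
\mu\colon T\otimes H^0(K)\to H^0(K\otimes A)
\]
is bijective. The kernel of $H^0(B')\otimes H^0(K)\to H^0(K\otimes B')$ is $H^0(K\otimes B'^{-1})=0$, and both sides have dimension $2g$. So the image of $\mu$ contains $\sigma H^0(K\otimes B')$, which is the space of sections vanishing on $D$. Moreover $t_iH^0(K)$ restricts onto the summand $H^0(K\otimes A|_{D_i})$ of $H^0(K\otimes A|_D)$. Thus $\mu$ is onto. Its source and target both have dimension $(n+1)g$, which proves the claim.

Put $U=T^*$, and let $E$ be the cokernel of $A^{-1}\to U\otimes\cO$. The map $H^1(A^{-1})\to U\otimes H^1(\cO)$ is the transpose of $\mu$. Hence $H^0(E)=U$ and $H^1(E)=0$, and the sequence is good.
\end{proof}

We prove the Second Theorem together with the form of it that we shall use.

\begin{proposition}\label{prop:level}
For every $r\ge1$, every line bundle $L$ and each $\epsilon=\pm1$, the variety $\PP(S_\epsilon)\times\AAA^n$ attached to $SU(r,L)$ is rational whenever $h+n\ge rm$.
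\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:level} and of the Second Theorem]
We use induction on $r$. If $r=1$, then $h=1$ and $\PP(S_\epsilon)=\Spec k$.

Let $r\ge2$ and $\chi\ge1$. Propositions \ref{prop:sub} and \ref{prop:sections}, with $F=\cO$ and $c=1$, give
\[
\PP(H^0(E))\sim\PP(\Ext^1(E_1,\cO)),
\]
where $E_1$ is the generic point of $SU(r-1,L)$. The bundle $\Ext^1(E_1,\cO)$ has weight $-1$ and rank
\[
d+(r-1)(g-1)=\chi+(2r-1)(g-1)>(r-1)m,
\]
because $m\le 2g-2$. By \eqref{eq:graph} and the inductive hypothesis, its projectivization is rational. This proves the Second Theorem in rank $r$.

For arbitrary $L$, tensor by a line bundle so that $1\le\chi\le rm$. This preserves weights. By \eqref{eq:graph}, the rational variety $\PP(H^0(E))$ is birational to $\PP(S_1)\times\AAA^{\chi-h}$. This proves the proposition for $\epsilon=1$. The isomorphism $E\mapsto E^*$ from $\cM(r,L)$ to $\cM(r,L^{-1})$ reverses weights, and gives the case $\epsilon=-1$.
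\end{proof}

The next proposition says that one reduction of the rank is enough.

\begin{proposition}\label{prop:onestep}
Suppose that $SU(r,L)\sim\Gr(c,W)$, where $W$ has weight $-1$ at the generic point of $SU(r_1,L_1)$. If $1\le r_1<r$ and $\gcd(c,r_1,\deg L_1)=1$, then $SU(r,L)$ is rational.
\end{proposition}

\begin{proof}
Let $h$ and $S_{-1}$ be attached to $SU(r_1,L_1)$. By \eqref{eq:primes} we have $(c,h)=1$. So Lemma \ref{lem:gr} gives $SU(r,L)\sim\PP(S_{-1})\times\AAA^n$. Comparing dimensions,
\[
h-1+n=(r^2-r_1^2)(g-1)\ge(2r_1+1)(g-1)>r_1m.
\]
Now apply Proposition \ref{prop:level} in rank $r_1$.
\end{proof}

\section*{\S3 The Main Theorem}

\begin{proof}[Proof of Main Theorem part A]
On the gerbe $\cM(1,\xi)$, with universal line bundle $N$, the determinants of the cohomology of $N$ and of $N\otimes K$ have weights $d+1-g$ and $d+g-1$. Hence $2d\cdot\ob(\xi)=0$. As $(r,d)=1$, condition (ii) holds whenever $r$ is odd. For even $r$, it says that $\ob(\xi)$ has odd order.

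(i)$\Rightarrow$(ii). We may assume $r$ even, so that $\chi$ is odd. Let $\beta\in\Br(k)$ be the class of the fibre of $\cM(r,\xi)$ over a $k$-point of $SU(r,\xi)$. The determinant of cohomology shows that $\chi\beta=0$. The determinant maps this fibre to $\cM(1,\xi)$ and raises scalars to the $r$-th power. So $\ob(\xi)=r\beta$, which has odd order.

(ii)$\Rightarrow$(iii). Choose $j$ such that $1+rj$ kills $\ob(\xi)$. Then $(1+rj)\xi$ is the class of a line bundle $L$, whose degree is prime to $r$. The map $E\mapsto E\otimes(\det E)^{j}$ defines a $k$-morphism $SU(r,\xi)\to SU(r,L)$. Over $\bar k$ it is tensor product with a fixed line bundle, so it is an isomorphism.

(iii)$\Rightarrow$(iv). Since $\chi$ is prime to $r$, it is not a multiple of $rm$. After tensoring, and dualizing if necessary, we may assume $1\le\chi\le rm/2\le r(g-1)$. By \eqref{eq:primes} we have $h=1$. So $SU(r,L)\times\PP^{\chi-1}\sim\PP(H^0(E))$, which is rational by the Second Theorem.

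(iv)$\Rightarrow$(v) is trivial. Finally, (v)$\Rightarrow$(i) is the Lang--Nishimura lemma, since $SU(r,\xi)$ is projective.
\end{proof}

\begin{proof}[Proof of Main Theorem part B]
Note that $\nu$ is not an integer. Suppose first that $|\nu-e|<2$ with $m\mid e$. We tensor by a line bundle of degree $-e$ and dualize if necessary. Then either $0<\chi<r$ or $r<\chi<2r$.

In the first case, Propositions \ref{prop:sub} and \ref{prop:sections}, with $F=\cO$ and $c=\chi$, give $SU(r,L)\sim\Gr(\chi,W)$ over $SU(r-\chi,L)$. In the second case, Proposition \ref{prop:kernel} gives $SU(r,L)\sim\Gr(\chi,W)$ over $SU(\chi-r,L^{-1})$. In both cases $W$ has weight $-1$, the new rank $r_1$ is less than $r$, and $\gcd(\chi,r_1,d)$ divides $(r,d)=1$. So Proposition \ref{prop:onestep} applies.

Now let $e/q\ne\nu$ be a convergent of $\nu$ with $m\mid e$. If $q=1$, or if $k$ is finite, we are in the case just treated. So assume that $q\ge2$ and that $k$ is infinite. The next convergent $e'/q'$ has $q'>q$. Dualizing changes the signs of $\nu$, $e$ and $e'$, so we may assume
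\[
e/q<\nu\le e'/q',\qquad qe'-q'e=1.
\]
Put $c=q\chi-er\ge1$ and $b=e'r-q'\chi\ge0$. Then $(r,\chi)=c\,(q',e')+b\,(q,e)$ as vectors. Define
\[
(s_i,\chi_i)=(q',e')\quad(1\le i<c),\qquad (s_c,\chi_c)=(q'+bq,\;e'+be).
\]
These vectors add up to $(r,\chi)$, and they satisfy $s_i>q$ and $q\chi_i-es_i=1$.

Since $m\mid e$, there is a line bundle $A$ of degree $e$ on $C$. Over $\bar k$, choose line bundles $B_i$ of degree $\chi_i+s_i(g-1)$ whose product is $L$. For $F\in\cM(q,A)$ and $G_i\in\cM(s_i,B_i)$, the Euler characteristic of $F^*\otimes G_i$ is $q\chi_i-es_i=1$. Consider the pairs $(F,G_i)$ for which $\Ext^1(F,G_i)=0$ and the generator of $\Hom(F,G_i)$ is a subbundle. They form an open substack, which is nonempty by Hoffmann's theorem. Its image in $\cM(q,A)_{\bar k}$ is open and dense.

As $(q,e)=1$, the variety $SU(q,A)$ is stably rational by part A, and its gerbe is trivial on a dense open set by \eqref{eq:primes}. Since $k$ is infinite, the bundles defined over $k$ are dense in $\cM(q,A)_{\bar k}$. So we may choose $F$ over $k$ in all $c$ of these images, together with corresponding bundles $G_i$ over $\bar k$.

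The bundle $E=\bigoplus G_i$ lies in $\cM(r,L)$. It has $\Ext^1(F,E)=0$ and $\dim\Hom(F,E)=c$, and it contains $F^{\oplus c}$ as a subbundle. By Proposition \ref{prop:sub}, $SU(r,L)\sim\Gr(c,W)$ over a moduli space of rank $r-cq\ge1$ and degree $d-ce$. Since $\gcd(c,\,r-cq,\,d-ce)$ divides $(r,d)=1$, Proposition \ref{prop:onestep} finishes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem part C]
By part A it suffices to prove that $SU(r,L)$ is rational for a line bundle $L$. If $m\le4$, the non-integer $\nu$ is at distance less than $2$ from a multiple of $m$, and part B applies. This includes all finite fields. So let $r=2$ and let $k$ be infinite.

After tensoring we may assume $\chi\ge1$. Then $\chi$ is odd and $d=\chi+2g-2\ge2g-1$. Let $M\subset SU(2,L)$ be the open set where $H^1(E)=0$; it is nonempty by Proposition \ref{prop:sections}. Let $\Lambda=H^0(L)^*$, an affine space of dimension $\chi+g-1$. Put
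\[
p=\dim\PP(\Ext^1(L,\cO))=d+g-2,\qquad\text{so that}\qquad\dim(M\times\Lambda)=p+g.
\]

For $(E,\lambda)\in M\times\Lambda$, the formula $(s,s')\mapsto\lambda(s\wedge s')$ defines an alternating form on $H^0(E)$, up to a scalar. Let $I$ be the scheme of triples $(E,[s],\lambda)$ with $s$ in the radical of this form. As $\chi$ is odd, every fibre of $I\to M\times\Lambda$ is a nonempty projective space. Let $I_j\subset I$ be the locus where the divisor of zeros of $s$ has degree $j$.

\emph{The locus $I_0$.} A section without zeros gives an extension
\[
0\to\cO\xrightarrow{\ s\ }E\xrightarrow{\ s\wedge\ }L\to0,
\]
with class $\eta\in H^0(K\otimes L)^*$. As in Proposition \ref{prop:sub}, this identifies the pairs $(E,[s])$ in question with a nonempty open set $P\subset\PP(H^0(K\otimes L)^*)$. For $\theta\in H^0(K)$ define $\eta\cdot\theta\in\Lambda$ by $(\eta\cdot\theta)(u)=\eta(\theta u)$. The map $\theta\mapsto\eta\cdot\theta$ is the transpose of the coboundary $H^0(L)\to H^1(\cO)$. It is injective because $H^1(E)=0$. The kernel of the coboundary is $s\wedge H^0(E)$. Therefore
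\begin{equation}\label{eq:radical}
(E,[s],\lambda)\in I_0\iff\lambda=\eta\cdot\theta\ \text{ for some }\theta\in H^0(K),
\end{equation}
and $\theta$ is then unique. Thus $I_0$ is a vector bundle of rank $g$ over $P$. It is integral of dimension $p+g$.

\emph{The loci $I_j$ for $j\ge1$.} If $s$ has divisor of zeros $D$, then $E$ is a nonsplit extension of $L(-D)$ by $\cO(D)$. Stability gives $2j<d$, so $\Ext^1(L(-D),\cO(D))$ has dimension $d-2j+g-1$. Allowing $D$ to vary, the pairs $(E,[s])$ depend on at most $p-j$ parameters. The kernel of $s\wedge\colon H^0(E)\to H^0(L)$ is $H^0(\cO(D))$, which has dimension at most $j$ since $g\ge1$. So the forms $\lambda$ which vanish on the image make up a space of dimension at most $g-1+j$. Hence $\dim I_j\le p+g-1$.

It follows that over a dense open set $\Omega\subset M\times\Lambda$, the fibres of $I$ are finite and lie in $I_0$. On $\Omega$ the radical is therefore a line, the alternating form has constant rank, and $I_0\to M\times\Lambda$ is an isomorphism. Since $k$ is infinite, we can choose $\lambda\neq0$ in $\Lambda(k)$ such that $\Omega$ meets $M\times\{\lambda\}$. Then a dense open subset of $M$ is isomorphic to an open subset of the fibre of $I_0$ over $\lambda$. By \eqref{eq:radical}, that fibre is an open subset of
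\[
Y=\{(\eta,\theta)\in H^0(K\otimes L)^*\times H^0(K):\ \eta\cdot\theta=\lambda\}/\Gm,
\]
where $t$ sends $(\eta,\theta)$ to $(t\eta,t^{-1}\theta)$.

For $\theta\ne0$, multiplication by $\theta$ embeds $H^0(L)$ in $H^0(K\otimes L)$ with codimension $2g-2$. So the equation $\eta\cdot\theta=\lambda$ defines an affine space of dimension $2g-2$. Thus $Y$ is a torsor under a vector bundle over $\PP(H^0(K))=\PP^{g-1}$. It is integral and rational, and hence so is $SU(2,L)$.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $L$ be a line bundle on $C$ of degree prime to $r$. Then $SU(r,L)$ is rational over $k$ in each of the following cases: $r=2$; $k$ is finite; $k=\mathbb R$; $g\le3$; $C$ has a closed point, or a map to $\PP^1_k$, of degree at most $4$.
\end{corollary}

\begin{proof}
Apart from the case $r=2$, each hypothesis implies $m\le4$. Apply parts A and C.
\end{proof}

\begin{corollary}\label{cor:equiv}
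Let a finite group $G$ act on a complex curve $C$, and let $L$ be a $G$-linearized line bundle of degree prime to $r$. Let $V$ be a faithful representation of $G$. Then $SU(r,L)\times V\times\AAA^{\ell}$ is $G$-equivariantly birational to $V\times\AAA^{(r^2-1)(g-1)+\ell}$ for some $\ell<r(g-1)$, where $G$ acts trivially on the two affine spaces. If $r=2$ we may take $\ell=0$.
\end{corollary}

\begin{proof}
Put $k=\mathbb C(V)^G$. Twisting $(C,L)$ by the Galois extension $\mathbb C(V)/k$ gives a curve and a line bundle over $k$. Their moduli space is the corresponding twist of $SU(r,L)$. Apply the Main Theorem over $k$, and extend scalars in the resulting birational map to $\mathbb C(V)$.
\end{proof}

\begin{remark}\label{rem:measure}
Almost every real number has a convergent whose numerator is divisible by $m$. Indeed, two consecutive numerators $e_{n-1},e_n$ are coprime. So some partial quotient between $1$ and $m$ makes $e_{n+1}$ prime to $m$, and a second one makes $e_{n+2}$ divisible by $m$. Given the earlier partial quotients, the conditional Lebesgue measure of such a pair of choices is bounded below in terms of $m$ alone. The claim follows. An irrational number shares each of its convergents with all nearby numbers. So part B applies to all slopes in an open set of full measure, which depends only on $m$.
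\end{remark}

\section*{\S4 Conjectures}

The Main Theorem falls short of the following statement.

\begin{conjecture}
Over any field, if $(r,d)=1$ and $SU(r,\xi)$ has a rational point, then it is rational.
\end{conjecture}

We have proved this with ``stably rational'' in place of ``rational''. As stated, it remains open only when $r\ge3$, $m\ge5$, and the slope lies in a closed set of measure zero. One such case is $r=3$, $g=8$, $m=d=7$. Part A shows there that $SU\times\PP^6$ is rational.

\begin{remark}
Suppose that $m$ divides $g-1$. Then the Euler characteristic $c$ of $F^*\otimes E$ is a multiple of $m$ for every bundle $F$ defined over $k$. Taking the kernel or cokernel of $F^{\oplus c}\to E$ lowers the rank only if $0<c\cdot\operatorname{rank}F<2r$. For a slope which is badly approximable by fractions with numerator in $m\mathbb Z$, no such $F$ exists. The proof for rank two avoids this difficulty by using the pairing $H^0(E)\times H^0(E)\to H^0(L)$. We know no substitute for it in higher rank.
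\end{remark}

\end{document}
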